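\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
\Large{$n^{3/2-o(1)}$ mutually touching infinite cylinders in $\R^n$}\\[6mm]
\normalsize{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove that $n^{3/2-o(1)}$ congruent infinite circular cylinders can
mutually touch in $\R^n$. The published lower bound is $2n-2$, and the count of
parameters that gives Littlewood's number seven in 3-space allows fewer than $4n$.
The axes of our cylinders are grouped into bundles, indexed by the points of a
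finite affine plane. Within a bundle, the distance equations are solved by Laurent
polynomials of bounded degree, and this solution is realized in few coordinates by a
family of sign vectors. Between two bundles, the distances are verified by
completing squares. The solution is exact and no computer is used.
\end{abstract}
\noindent touching cylinders, equidistant lines, equiangular lines, overdetermined polynomial systems

\section{Littlewood's problem on touching infinite cylinders in higher dimensions}

Littlewood \cite[Problem 7]{Lit} asked whether seven congruent infinite circular
cylinders can touch one another in 3-space. Boz\'oki, Lee and R\'onyai \cite{BLR}
found such cylinders, and they raised the question for $\R^n$, $n>3$.
Congruent cylinders touch exactly when the distance of their axes equals their
diameter. So the question is about $N(n)$, the largest number of lines in $\R^n$
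with all pairwise distances equal to $1$.

The case $n=3$ is now settled. Bezdek's upper bound $24$ \cite{Bez} was lowered to
$18$ by Koizumi \cite{Koi}, to $10$ by Dillon, Koizumi and Luo \cite{DKL} and to $9$ by
H\"ofer \cite{Hof}. Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c and Spomer \cite{KLMRS} then gave a
computer-assisted proof of $N(3)=7$. In general dimension the published bounds are
\[
2n-2\le N(n)\le 4n\cdot 7^{2n-3},
\]
due to Dillon, Koizumi and Luo \cite{DKL} and to Solymosi and Zahl \cite{SZ},
respectively. Li \cite{Li} studies affine subspaces of higher dimension.

A system of $N$ lines has $(2n-2)N$ parameters and must satisfy $\binom N2$ equations.
The equations outnumber the parameters as soon as $N\ge4n$. We show that solutions
exist far beyond this point.

\begin{theorem}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
\[
N(n)\ge n^{3/2}\,e^{-C\sqrt{\log n}} .
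\]
This many lines can be chosen pairwise nonparallel.
\end{theorem}

The following picture motivates the construction. Take unit vectors with pairwise
inner products $\pm\gamma$, and an axis orthogonal to all of them. Consider lines that
leave the axis in these directions, with small but rapidly increasing slopes. They can
be placed so that, where one of them crosses the axis, all flatter ones are at distance
about $1$ from the axis. To first approximation the distance of two lines then depends
only on $\gamma^2$, and not on the sign of the inner product. The work lies in making all
the distances exactly equal.

Our unit vectors follow the pattern of the Steiner equiangular tight frames of
Goethals and Seidel \cite{GS} and Fickus, Mixon and Tremain \cite{FMT}. There is one
coordinate for each line of the affine plane of order $q$. Each of the $q^2$ points
carries a \emph{bundle} of $k$ vectors, supported on the $q+1$ coordinates through that
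point. Thus two bundles share exactly one coordinate. We shall reach $k=q^{1-o(1)}$,
using only a bounded number of further coordinates per bundle.

We recall the distance formula. For nonparallel lines $\bv z_1+t\bv w_1$ and
$\bv z_2+t'\bv w_2$ put
\[
S=|\bv z_1-\bv z_2|^2,\qquad
P=\begin{pmatrix}\ip{\bv z_1-\bv z_2}{\bv w_1}\\ \ip{\bv z_2-\bv z_1}{\bv w_2}\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}W_1&-c\\-c&W_2\end{pmatrix},
\]
where $W_i=|\bv w_i|^2$ and $c=\ip{\bv w_1}{\bv w_2}$. Minimizing over $t,t'$ shows that
their squared distance is
\begin{equation}\label{dist}
S-P^{T}\Gamma^{-1}P .
\end{equation}

One bundle is constructed in the next section, and the bundles are put together in
Section 3. The letters $C,C_0$ denote absolute constants, and \emph{bounded} means
bounded by an absolute constant unless stated otherwise.

\section{Solving the polynomial system of one bundle}

The \emph{degree} of a Laurent polynomial in $x,y$ is the largest absolute value of an
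exponent of $x$ or $y$ in it. The monomials $x^a$ and $y^a$ with $a\ne0$ are called
\emph{pure}. A Laurent polynomial is \emph{admissible} if it contains no pure monomial.

A bundle has $\binom k2$ equations, and we have only $k^{1+o(1)}$ parameters for it.
Lemma \ref{signs} shows that this many parameters can produce the values of any
admissible polynomial of bounded degree on a geometric progression. Lemma \ref{solve}
shows that such values suffice.

\subsection{Sign vectors}

Let $h\ge1$, $K=2^h$ and $k=K^h$. Vectors in $\R^k$ are indexed by $0,\dots,k-1$.

\begin{lemma}\label{signs}
For every integer $D\ge1$ there is a constant $C_D$ and, for every $h$, a nonempty list
$\cS$ of at most $kC_D^{\,h}$ vectors in $\{\pm1\}^k$ with the following properties.

{\rm(a)} $\sum_{s\in\cS}s(i)s(j)=0$ whenever $i\ne j$.

{\rm(b)} Let $a,b$ be nonzero integers with $|a|,|b|\le D$, and let $F$ be any function.
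The symmetric matrix with zero diagonal and entries $F(ai+bj)$ for $i<j$ is a linear
combination of the matrices $ss^T$, $s\in\cS$.
\end{lemma}

\begin{proof}
Let $M$ be the power of two with $2DK<M\le4DK$. Consider first an injective map
$\psi:\{0,\dots,k-1\}\to\mathbb Z^{h+1}$ such that all coordinates of all differences
$\psi(i)-\psi(j)$ are less than $M$ in absolute value.

By \cite{ABI} there is a list of at most $8M^2$ functions
$\sigma:\{0,\dots,M-1\}\to\{\pm1\}$ such that the values of a uniformly chosen member are
unbiased and 4-wise independent. Extend them to $\mathbb Z/2M$ by
$\sigma(z+M)=-\sigma(z)$. Let $\cS_\psi$ be the list of the vectors
\[
s(i)=\sigma(\varphi\cdot\psi(i)),
\]
for all these $\sigma$ and all $\varphi\in(\mathbb Z/2M)^{h+1}$.

The mean of $\sigma(z)\sigma(z')$ is $1$ if $z-z'=0$, it is $-1$ if $z-z'=M$, and it is
$0$ otherwise. For $i\ne j$ the residue $\varphi\cdot(\psi(i)-\psi(j))$ is uniformly
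distributed on a nonzero subgroup of $\mathbb Z/2M$, and every such subgroup contains $M$.
Hence $\cS_\psi$ satisfies (a).

The constant $1$ and the products $\sigma(z)\sigma(z')$, $0\le z<z'<M$, are orthogonal
as functions of $\sigma$. So the matrices $\sigma\sigma^T$ span all symmetric $M\times M$
matrices with constant diagonal. In particular $\cos(\pi(z-z')/M)$ is a linear combination
of the $\sigma(z)\sigma(z')$, and this identity persists on $\mathbb Z/2M$. By Fourier
inversion on $(\mathbb Z/2M)^{h+1}$, the matrices $ss^T$, $s\in\cS_\psi$, span every matrix
whose entries are an even function of $\psi(i)-\psi(j)$.

We now choose the maps $\psi$, using spheres as in Behrend's construction \cite{Beh}.
Write the indices in base $K$, most significant digit first. Fix $a,b$, a position $l$, a
digit $t$ and an integer $0\le w\le hK^2$. Let $i^-$ and $i^+$ be the vectors of the digits
of $i$ before and after its $l$-th digit $i_l$. Put
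\[
\psi(i)=\begin{cases}
(1,\ i^-,\ ai_l,\ ai^+)&\text{if } i_l=t \text{ and } |i^-|^2=w,\\
(-2,\ -i^-,\ -bi_l,\ -bi^+)&\text{if } i_l>t \text{ and } |i^-|^2=w,\\
(0,\ i^-,\ i_l,\ i^+)&\text{otherwise.}
\end{cases}
\]
The first coordinate of $\psi(i)-\psi(j)$ is $3$ exactly when $i$ is of the first kind and
$j$ is of the second. For such a pair, $i^-=j^-$ holds if and only if $|i^-+j^-|^2=4w$.
Thus $\psi(i)-\psi(j)$ determines whether $i^-=j^-$, and if so, it determines $ai+bj$.
Consequently the part of the matrix in (b) supported on these pairs with $i^-=j^-$, and on
their transposes, is an even function of $\psi(i)-\psi(j)$.

Every pair $i<j$ occurs in this way for exactly one triple $(l,t,w)$. Let $\cS$ be the
concatenation of all the lists $\cS_\psi$. Its length is at most
\[
(2D)^2\,hK(hK^2+1)\cdot8M^2(2M)^{h+1}\le kC_D^{\,h}.\qedhere
\]
\end{proof}

From now on $D$ is the absolute constant of Lemma \ref{solve} below. Put
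$a^*=6+5^6$ and $n_0=2(a^*+1)|\cS|$. Property (a) implies $|\cS|\ge k$. By the prime number
theorem for progressions, more than $n_0$ primes congruent to $3$ modulo $4$ lie between
$n_0$ and $Cn_0\log n_0$. Two of them, $q'<q$, are congruent modulo $n_0$.

Take $k$ rows of a Paley Hadamard matrix of order $q'+1$ \cite{Pal}. Add $(q-q')/|\cS|$
copies of $\cS$ to the list of the columns. We obtain vectors
$s_0,\dots,s_q\in\{\pm1\}^k$, containing at least $2(a^*+1)$ copies of $\cS$, with
\begin{equation}\label{tight}
\sum_{\beta=0}^q s_\beta(i)s_\beta(j)=0\quad(i\ne j),\qquad k\le q\le kC^h .
\end{equation}
We write $\gamma=1/(q+1)$.

\subsection{Removing pure monomials}

Let $\F=\R(v)$ and $\cR=\F[x^{\pm1},y^{\pm1}]$. The symbol $O(v^j)$ denotes an expression
all of whose coefficients vanish to order at least $j$ at $v=0$. Negative $j$ are allowed.

\begin{lemma}\label{pure}
For every $d$ there is a $d'$ with the following property. Let $\Delta\in\cR$ have degree at
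most $d$, with coefficients that are polynomials in $v$ of degree at most $d$. Suppose that
neither $\Delta(x_0,y)$ nor $\Delta(x,x_0)$ is the zero polynomial, for any nonzero $x_0$ in
the algebraic closure $\overline\F$. Then every $T\in\cR$ with $T=O(v^j)$ is congruent modulo
$\Delta$ to an admissible $T'=O(v^{j-d'})$ of degree at most $\deg T+d'$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $d$. It suffices to treat a single pure monomial.

Write $\Delta=\sum_j\Delta_j(x)y^j$. By hypothesis the $\Delta_j$ generate the unit ideal of
$\F[x^{\pm1}]$. Euclid's algorithm gives $\sum_jr_j\Delta_j=1$ with $r_j$ of bounded degree.
This identity is a linear system of bounded size for the coefficients of the $r_j$. By
Cramer's rule it has a solution whose poles at $v=0$ have bounded order. The polynomial
\[
U=1-\Delta\sum_jr_j(x)y^{-j}
\]
is congruent to $1$, and none of its monomials has $y$-exponent zero. Hence $x^aU$ is
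admissible if $|a|>\deg U$. The same argument applies to $y^a$. This settles all pure
monomials of degree greater than some bounded $d_1$.

Give $x^ay^b$ the weight $(2d+1)a+b$. The terms of $\Delta$ have distinct weights; let
$\Delta_*$ be the term of least weight. Then $U'=1-\Delta/\Delta_*$ is congruent to $1$, it is
$O(v^{-d})$, and all its monomials have positive weight. Multiply a pure monomial of degree
at most $d_1$ by $(U')^{2(2d+1)d_1+1}$. Every monomial of the product has weight greater than
$(2d+1)d_1$. So its pure monomials have degree greater than $d_1$, and the first case applies
to them.
\end{proof}

\subsection{The lines of a bundle}

A bundle depends on three real parameters. The first, $0<\kappa<1/2$, will be small in terms
of $\cS$ and $q$, and will be the same for all bundles. The second is $V_+\in(0,1]$. The third,
$v>0$, will be small in terms of everything else. Put
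\[
\rho=\kappa^4,\qquad x_i=\rho^{k-i}\quad(0\le i<k),\qquad
\lambda=1+\kappa^2,\qquad \mu=\lambda-\gamma^2/\lambda,
\]
\[
\nu_0=2\gamma|\cS|\kappa^3,\qquad \nu=\nu_0+2\gamma|\cS|\kappa v^2 ,
\]
and define $R>0$ by
\begin{equation}\label{R}
R^2(\lambda-\kappa^4/\lambda)=1-2\nu_0 .
\end{equation}
Note that $\nu_0\le\kappa^3$ and $|R-1|\le C\kappa^2$.

\medskip\noindent\emph{Auxiliary functions.}
Let $Z(x)=\sqrt{(x-x_0)(1-x)}$, where $x_0=\rho^k$. In the ring
$\R[x^{\pm1}]\oplus\R[x^{\pm1}]Z$, call the elements of the first summand \emph{even} and
those of the second \emph{odd}. The vector
\[
\bv n(x)=\frac1{\sqrt3}\left(1,\ \frac{2x-1-x_0}{1-x_0},\ \frac{2Z}{1-x_0},\
\frac{2x_0/x-1-x_0}{1-x_0},\ \frac{2\sqrt{x_0}\,Z/x}{1-x_0}\right)
\]
has unit length. Let $\cF$ be the span of all products of six of its coordinates. It contains
$x^j$ for $|j|\le6$, as well as $Z,xZ,x^2Z$.

The kernel $\Psi(x,y)=\ip{\bv n(x)}{\bv n(y)}^6$ is a positive definite element of
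$\cF\otimes\cF$. Subtract from it small multiples of $f(x)f(y)$ for the six functions
$f=1,x,x^2,Z,xZ,x^2Z$, and diagonalize the even and the odd part of the rest. This gives
\begin{equation}\label{Psi}
\Psi(x,y)=\sum_{a=1}^{a^*}f_a(x)f_a(y),\qquad \sum_{a=1}^{a^*}f_a^2=1 .
\end{equation}
Each $f_a\in\cF$ is even or odd (possibly zero), and $f_1,\dots,f_6$ are positive multiples of
the six functions, in the order listed. We also put $f_0=1$.

\medskip\noindent\emph{The axis.}
Put $\eta=V_+v^4$, $V=V_+v^8$ and $u=\sqrt{(V_+^2-V^2)/2}$. Define the following functions of $x$:
\[
\ve=\eta x,\qquad A=1+\mu\ve^2/4,\qquad B=1-\mu\ve^2/4,\qquad \tau=RA/\ve,
\]
\begin{equation}\label{W}
W=B^2+\lambda\ve^2=A^2+\gamma^2\ve^2/\lambda .
\end{equation}
Let $\bv a,\bv e,\bv e'$ be orthogonal vectors, with $|\bv a|^2=1+V^2$ and $|\bv e|=|\bv e'|=1$. Put
\[
\bv a_+=\bv a+u(\bv e+\bv e'),\qquad
\bv d=B\bv a+\frac{A-(1+V^2)B}{u}\,\bv e,\qquad
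\sigma=\frac{R(A^2-|\bv d|^2)}{\ve u}.
\]
Then $|\bv a_+|^2=1+V_+^2$ and $\ip{\bv d}{\bv a_+}=A$. Since $V^2=\eta^2v^8$ and
$A-(1+V^2)B=O(\eta^2)$, we have
\begin{equation}\label{dd}
\ip{\bv d(x)}{\bv d(y)}=B(x)B(y)+O(\eta^2v^8),\qquad \sigma(x)\sigma(y)=O(v^8).
\end{equation}
Both kernels belong to $\cR$, and only powers of $1-v^{16}$ occur in their denominators. On the diagonal,
\[
|\bv d|^2=B^2+\vartheta,\qquad
\vartheta=\ve^2v^8\,(\vartheta_{-1}x^{-2}+\vartheta_0+\vartheta_1x^2),
\]
where the $\vartheta_j\in\F$ are regular at $v=0$.

\medskip\noindent\emph{The private coordinates.}
Let
\begin{equation}\label{alpha}
\alpha(x,y)=\kappa^2-v^2+v^2\Psi(x,y)-v^8\sum_{j=-1}^1\vartheta_jx^jy^j .
\end{equation}
For small $v$, the kernel $\alpha-(\kappa^2-v^2)$ dominates $v^2\Psi/2$ in $\cF\otimes\cF$. Hence
$\alpha(x,y)=\ip{\bv H(x)}{\bv H(y)}$, where one coordinate of $\bv H$ is $\sqrt{\kappa^2-v^2}$ and
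the others form a basis of $\cF$. Moreover, for small $v$ and $1\le a\le a^*$,
\begin{equation}\label{dual}
1=\ip{\xi_0}{\bv H},\quad |\xi_0|\le2/\kappa;\qquad
f_a=\ip{\xi_a}{\bv H},\quad |\xi_a|\le2/v
\end{equation}
for suitable constant vectors $\xi_0,\xi_a$. Put
$\Phi(x)=v^{3/2}\bv n(x)^{\otimes12}$. We regard $\bv H$ and $\Phi$ as taking values in two
orthogonal subspaces of a space $\cH$ of bounded dimension.

\medskip\noindent\emph{The lines.}
Let $\bv b_0,\dots,\bv b_q$ be orthonormal. The $\bv b_\beta$, the vectors $\bv a,\bv e,\bv e'$ and
the space $\cH$ are mutually orthogonal. For $0\le i<k$ define
\begin{equation}\label{line}
\ell_i(t)=\sqrt\gamma\sum_{\beta=0}^qs_\beta(i)\bigl(\delta_\beta(i)+\ve t\bigr)\bv b_\beta
+(t-\tau)\bv d+\sigma\bv e'+\bv h_i(t),
\end{equation}
where $\bv h_i(t)=\ve t\bv H+\Phi$ and all functions are evaluated at $x_i$. The \emph{offsets}
$\delta_\beta(i)$ are the unknowns. We require
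\begin{equation}\label{norm}
\sum_\beta\delta_\beta(i)=0,\qquad \gamma\sum_\beta\delta_\beta(i)^2=\nu\qquad(0\le i<k).
\end{equation}
Since $\alpha(x,x)=\kappa^2-\vartheta/\ve^2$, the direction vector of $\ell_i$ has squared length $W$.
By (\ref{tight}) these lines are pairwise nonparallel.

Fix $i<j$, and put $x=x_i$, $y=x_j$ and $X=x/y$, so that $0<X\le\rho$. Subscripts $1$ and $2$ will denote
evaluation at $x$ and at $y$. The offsets enter (\ref{dist}) through three numbers:
\[
(U_1,U_2,G)=\gamma\sum_\beta s_\beta(i)s_\beta(j)\,
\bigl(\delta_\beta(j),\ \delta_\beta(i),\ \delta_\beta(i)\delta_\beta(j)\bigr).
\]
Indeed, (\ref{tight}) and (\ref{norm}) give
\begin{gather*}
c=\ip{\bv d_1}{\bv d_2}+\ve_1\ve_2\alpha,\\
P=P^0-\begin{pmatrix}\ve_1U_1\\ \ve_2U_2\end{pmatrix},\qquad
P^0=\begin{pmatrix}\tau_2\ip{\bv d_1}{\bv d_2}-\tau_1|\bv d_1|^2\\
\tau_1\ip{\bv d_1}{\bv d_2}-\tau_2|\bv d_2|^2\end{pmatrix},\\
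S=S^0+2\nu-2G,\qquad
S^0=|\tau_1\bv d_1-\tau_2\bv d_2|^2+(\sigma_1-\sigma_2)^2+2v^3(1-\Psi^2).
\end{gather*}
So the system to be solved is
\begin{equation}\label{system}
2G=S^0+2\nu-1-P^T\Gamma^{-1}P .
\end{equation}

\subsection{A polynomial solution}

In this subsection $x,y,v$ are indeterminates. Let $\cR'=\cR[\zeta]$, where $\zeta=Z(x)Z(y)$. A bar
denotes the automorphism $\zeta\mapsto-\zeta$. The quantities $\alpha,c,S^0$ lie in $\cR'$, while
$W_1,W_2$ and the entries of $P^0$ lie in $\cR$.

\begin{lemma}\label{solve}
There are an absolute constant $D$ and admissible polynomials $T_0,T_1,G_0,\dots,G_{a^*}\in\cR$ of
degree at most $D$ such that
\begin{equation}\label{form}
U_1=T_0+T_1y,\qquad U_2=T_0+T_1x,\qquad G=\sum_{a=0}^{a^*}G_af_a(x)f_a(y)
\end{equation}
satisfy {\rm(\ref{system})} identically. They have the form
\begin{align*}
T_0&=p(X)+O(v),& T_1&=O(v^3),\\
G_0&=p_0(X)+O(v),& G_a&=v^2p_a(X)+O(v^3)\quad(a\ge1),
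\end{align*}
where $p,p_0,p_a$ are real polynomials with $|p(X)|+|p_0(X)|\le CX$ and
$|p_a(X)|\le C(\kappa^2+X)$ for $0\le X\le1$.
\end{lemma}

The constants $D$ and $C$ do not depend on $\cS,q,\kappa$ or $V_+$. So the use of $D$ in Subsection 2.1
is not circular.

\begin{proof}
\emph{Step 1: a divisibility condition.} Put
\[
\mathsf M=\begin{pmatrix}0&W_1\\W_2&0\end{pmatrix},\qquad
\mathsf D=(\mathsf M-c)(\mathsf M-\bar c).
\]
The matrix $\mathsf D$ has entries in $\cR$, and $\mathsf M-c$ is $\Gamma$ with its columns interchanged.
Hence, if $P\in\mathsf D\cR^2$, then $\Gamma^{-1}P$ has entries in $\cR'$, and (\ref{system}) defines an
element $G\in\cR'$. Let
\[
\Delta=\det\mathsf D=(c^2-W_1W_2)(\bar c^{\,2}-W_1W_2).
\]
Then $\Delta\cR^2\subseteq\mathsf D\cR^2$. After multiplication by a power of $1-v^{16}$, the polynomial
$\Delta$ satisfies the degree conditions of Lemma \ref{pure} with a bounded $d$.

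We check the remaining hypothesis of that lemma. Suppose that $\Delta(z,y)=0$ identically for some nonzero
$z\in\overline\F$. For a suitable choice of the square root $Z(z)$, the identity $c(z,y)^2=W(z)W(y)$
then holds in the integral domain $\overline\F[y^{\pm1}][Z(y)]$. Writing $c(z,y)=c'+c''Z(y)$, we get
$c'c''=0$.

If $W(z)\ne0$, it follows that $W(y)$ has at most two nonzero roots of odd multiplicity. But
\[
W=1+(\lambda-\mu/2)\ve^2+\mu^2\ve^4/16
\]
has four simple roots, because $(\lambda-\mu/2)^2-\mu^2/4=\gamma^2\ne0$.

If $W(z)=0$, then $c(z,y)=0$ identically. For small real $v>0$ the kernel $c$ is a positive definite
element of $x\cF\otimes y\cF$, so it is nondegenerate over $\F$. Thus every function in $x\cF$ vanishes at
$z$. This is false for the function $x$. As $\Delta$ is symmetric, Lemma \ref{pure} applies, with a
bounded $d'$.

\medskip
\emph{Step 2: a formal solution.} We work with Laurent series in $v$ whose coefficients are Laurent
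polynomials. Among them are $\sqrt{W_1}$, $\sqrt{W_2}$ and $\varpi=\sqrt{W_1W_2}$, all of the form
$1+O(v^8)$. For a vector $Y=(Y_1,Y_2)^T$ of such series put
\[
Y^\pm=Y_1/\sqrt{W_1}\pm Y_2/\sqrt{W_2}.
\]
The matrix $\mathsf D$ multiplies $Y^\pm$ by $(\varpi\mp c)(\varpi\mp\bar c)$. The factor for $Y^-$ is
$4+O(v)$, hence invertible. From (\ref{W}), (\ref{dd}) and $\eta^2=O(v^8)$ we get
\begin{equation}\label{b}
2(\varpi-c)=\lambda\ve_2^2\bigl(b+O(v^8)\bigr),\qquad b=1+X^2-2X\alpha/\lambda .
\end{equation}
Define
\[
\Omega=1-\frac{4(\varpi-c)(\varpi-\bar c)}{\lambda^2\ve_2^4}=1-b\bar b+O(v^8),\qquad
Q=\frac{(P^0)^+}{\ve_1/\sqrt{W_1}+\ve_2/\sqrt{W_2}} .
\]
The constant term of $\Omega$ in $v$ is a polynomial in $X$ divisible by $X$.

The denominator of $Q$ is $\eta(x+y)(1+O(v^8))$. The numerator vanishes for $y=-x$, since the substitution
$x\mapsto-x$ preserves $\bv d$ and $W$ and changes the sign of $\tau$. So $Q$ also has Laurent polynomial
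coefficients. By (\ref{dd}),
\[
(P^0)^+=(\tau_2B_2-\tau_1B_1)\left(\frac{B_1}{\sqrt{W_1}}-\frac{B_2}{\sqrt{W_2}}\right)+O(\eta v^8).
\]
Here $\tau B=R/\ve+O(\eta^3)$ and $B/\sqrt W=1-\lambda\ve^2/2+O(\eta^4)$. Therefore
\[
Q=-\frac{R\lambda(1-X)^2}{2X}+O(v^8).
\]

Let $T=Q\Omega^r$, with an integer $r\ge2$ to be chosen. The plus coordinate of $P^0-T(\ve_1,\ve_2)^T$ is
$(P^0)^+(1-\Omega^r)$. This is divisible by $1-\Omega$, and hence by $(\varpi-c)(\varpi-\bar c)$. So there is a
vector $Y$ of series, not involving $\zeta$, with
\begin{equation}\label{formal}
P^0-T(\ve_1,\ve_2)^T=\mathsf DY .
\end{equation}
For $x=y$ we have $P^0=0$, so the minus coordinate of the left side vanishes. Thus $Y_1=Y_2$ for $x=y$.

\medskip
\emph{Step 3: an exact solution.} Put $L=d'+12$. Let $T^\flat$ and $Y^\flat$ be obtained from $T$ and $Y$ by
deleting the terms of order at least $L$ in $v$.

The coefficient of $v^j$ in $Q$ or in $\Omega$ has degree at most $C_0(j+1)$. Each coefficient of $T^\flat$ is
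therefore a sum of products of the following kind: at least $r-L$ factors are polynomials in $X$ divisible by
$X$, and the other factors have total degree at most $2C_0L$. Fix a bounded $r>(2C_0+1)L$. Then every monomial of
$T^\flat$ has positive $x$-exponent and negative $y$-exponent. In particular $T^\flat$ is admissible.

By (\ref{formal}), the remainder
\[
P^0-T^\flat(\ve_1,\ve_2)^T-\mathsf DY^\flat\in\cR^2
\]
is $O(v^L)$. It has bounded degree, and its two entries agree for $x=y$. Hence it equals
\[
\bigl(\ve_1(t_0+t_1y),\ \ve_2(t_0+t_1x)\bigr)^T
\]
for some $t_0,t_1\in\cR$ of bounded degree that are $O(v^{L-4})$. Lemma \ref{pure} gives admissible
$t_0',t_1'=O(v^8)$ of bounded degree, congruent to $t_0,t_1$ modulo $\Delta$. Put
\[
T_0=T^\flat+t_0',\qquad T_1=t_1' .
\]
With $U_1,U_2$ as in (\ref{form}) we now have $P\in\mathsf D\cR^2$. By Step 1, (\ref{system}) defines an element
$G\in\cR'$, and $G$ has bounded degree. Moreover both $U_1$ and $U_2$ equal $T_*+O(v^8)$, where
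\[
T_*=-\frac{R\lambda(1-X)^2(1-b\bar b)^r}{2X}.
\]
This is a polynomial in $X,\alpha,\bar\alpha$ that is divisible by $X$ and has bounded coefficients. The assertions
about $T_0$ and $T_1$ follow.

\medskip
\emph{Step 4: the expansion of $G$.} The value of (\ref{dist}) does not change if the base points of the two lines
are moved to the parameters $\tau_1$ and $\tau_2$. Since $\ve\tau=R+O(v^8)$, formula (\ref{line}) gives the new data
\begin{gather*}
\tilde S=2\nu-2G-4RT_*+2R^2(\lambda-\alpha)+O(v^3),\\
\tilde P_1=\ve_1\bigl(\Pi+O(v^8)\bigr),\qquad \tilde P_2=\ve_2\bigl(\Pi+O(v^8)\bigr),\qquad
\Pi=R(\lambda-\alpha)-T_* .
\end{gather*}
We expand in powers of $v$, now with coefficients in the fraction field of $\R[x^{\pm1},y^{\pm1}][\zeta]$. By (\ref{b}),
\[
\tilde P^T\Gamma^{-1}\tilde P=
\frac{W_2\tilde P_1^2+2c\tilde P_1\tilde P_2+W_1\tilde P_2^2}{(\varpi-c)(\varpi+c)}
=\frac{\Pi^2(1+X)^2}{\lambda b}+O(v^8).
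\]
Thus $2G=g(X,\alpha,\bar\alpha)+2(\nu-\nu_0)+O(v^3)$, where
\[
g=2\nu_0-1+2R^2(\lambda-\alpha)-4RT_*-\frac{\Pi^2(1+X)^2}{\lambda b}.
\]
The identity
\[
2X\Pi=R\lambda\Bigl(b-(1-X)^2\bigl(1-(1-b\bar b)^r\bigr)\Bigr)
\]
shows that $b$ divides $\Pi$. So $g$ is a polynomial in $X,\alpha,\bar\alpha$, with bounded degree and bounded
coefficients. Also
\[
g(0,\alpha,\bar\alpha)=2\nu_0-1+R^2(\lambda-\alpha^2/\lambda).
\]
At the point $(0,\kappa^2,\kappa^2)$ the polynomial $g$ vanishes by (\ref{R}). Its partial derivatives there are
$g_\alpha=-2R^2\kappa^2/\lambda$ and $g_{\bar\alpha}=0$.

By (\ref{alpha}), $\alpha=\kappa^2+v^2(\Psi-1)+O(v^8)$. Further, $\overline\Psi=\sum_a\pm f_a(x)f_a(y)$, with the plus
sign for even $f_a$. Taylor's formula now gives
\[
G=p_0(X)+v^2\tilde p(X)+v^2\sum_{a=1}^{a^*}p_a(X)f_a(x)f_a(y)+G' .
\]
Here $p_0=g/2$ and $p_a=(g_\alpha\pm g_{\bar\alpha})/2$ are evaluated at $(X,\kappa^2,\kappa^2)$, so they satisfy the stated
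bounds. The term $\tilde p$ is a polynomial, and $G'\in\cR'$ is $O(v^3)$ and has bounded degree.

Polynomials in $X$ are admissible, so only $G'$ remains. Each of its monomials is $x^ay^b$ or $x^ay^b\zeta$. Choose
$j\in\{0,1,2\}\setminus\{a,b\}$. The monomial is the product of the admissible monomial $x^{a-j}y^{b-j}$ and of $(xy)^j$ or
$(xy)^j\zeta$. The latter is a constant multiple of one of $f_1(x)f_1(y),\dots,f_6(x)f_6(y)$. Collecting terms gives the
$G_a$.
\end{proof}

\subsection{The offsets}

\begin{lemma}\label{bundle}
Let $\kappa$ be sufficiently small in terms of $\cS$ and $q$. For every $V_+\in(0,1]$ and all sufficiently small $v>0$
there are offsets satisfying {\rm(\ref{norm})} for which the lines {\rm(\ref{line})} have pairwise distance $1$. They have
the form $\delta_\beta(i)=\delta_\beta f_{a(\beta)}(x_i)$, where
\begin{equation}\label{small}
|\delta_\beta|\le2\kappa^{3/2}\ \text{ if }a(\beta)=0,\qquad
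|\delta_\beta|\le2\kappa^{1/2}v\ \text{ if }a(\beta)\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The number $x_i^ax_j^b$ is a function of $ai+bj$. So by Lemma \ref{signs}(b), for every admissible real polynomial $T$ of
degree at most $D$ there are numbers $\chi_s$ with
\[
2\gamma\sum_{s\in\cS}\chi_ss(i)s(j)=T(x_i,x_j)\quad(i<j),\qquad \sum_{s\in\cS}\chi_s=0 .
\]
They can be chosen so that $|\chi_s|\le C_1\max_{i<j}|T(x_i,x_j)|$, where $C_1$ depends only on $\cS$ and $q$.

Let $\chi_{a,s}$ be such numbers for $G_a$. Let $\phi_{0,s}$ be such numbers for $T_0$, and $\phi_{2,s}$ for the constant
multiple $(x/f_2(x))T_1$ of $T_1$. Put $\phi_{a,s}=0$ for the other $a$. Since $X\le\kappa^4$, Lemma \ref{solve} gives, as
$v\to0$,
\begin{gather*}
|\phi_{0,s}|,\ |\chi_{0,s}|\le CC_1\kappa^4+O(v),\\
\phi_{a,s}=O(v^3),\qquad |\chi_{a,s}|\le2CC_1\kappa^2v^2+O(v^3)\qquad(a\ge1).
\end{gather*}
Put $\omega_0=\kappa^3$ and $\omega_a=\kappa v^2$ for $a\ge1$. If $\kappa$ and then $v$ are small enough, we have
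$|\chi_{a,s}|+\phi_{a,s}^2\le\omega_a$ for all $a$ and $s$.

Reserve two copies of $\cS$ among the $s_\beta$ for each $a=0,\dots,a^*$. For the two indices $\beta$ corresponding to $a$ and
$s$, put $a(\beta)=a$ and
\[
\delta_\beta=\phi_{a,s}\pm\sqrt{\omega_a+\chi_{a,s}-\phi_{a,s}^2}.
\]
For all remaining $\beta$ put $a(\beta)=0$ and $\delta_\beta=0$.

The two values have sum $2\phi_{a,s}$, and the sum of their squares is $2(\omega_a+\chi_{a,s})\le4\omega_a$. This proves
(\ref{small}). The conditions (\ref{norm}) follow from $\sum_s\phi_{a,s}=\sum_s\chi_{a,s}=0$ and (\ref{Psi}). For $i<j$ the terms
with $\omega_a$ cancel by Lemma \ref{signs}(a), so $U_1,U_2,G$ take the values (\ref{form}). Hence (\ref{system}) holds for every
pair.
\end{proof}

\section{Verification of the distances between bundles}

\subsection{Completing squares}

Consider a bundle given by Lemma \ref{bundle}. Define the affine functions
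\begin{gather*}
m_{i,\beta}(t)=\delta_\beta(i)+\ve t,\\
\theta_i^-(t)=\ip{\ell_i(t)}{\bv a_+}=At-R|\bv d|^2/\ve,\qquad \theta_i^+(t)=B(t-\tau),
\end{gather*}
and put
\[
F^-_{i,\beta}=|\ell_i|^2-\frac{\gamma^2}\lambda m_{i,\beta}^2-(\theta_i^-)^2,\qquad
F^+_{i,\beta}=|\ell_i|^2-\lambda m_{i,\beta}^2-(\theta_i^+)^2 .
\]

\begin{lemma}\label{squares}
If $v$ is sufficiently small, then for every $\beta$ there are numbers $c^\pm_\beta$ and vectors $\xi^\pm_\beta\in\cH$ such that
\[
F^\pm_{i,\beta}(t)=c^\pm_\beta+2\ip{\xi^\pm_\beta}{\bv h_i(t)}\qquad\text{for all $i$ and $t$,}
\]
and $|c^-_\beta-(1-\gamma^2)|$, $|c^+_\beta|$ and $|\xi^\pm_\beta|^2$ are at most $C\kappa$.
\end{lemma}

\begin{proof}
By (\ref{norm}),
\[
|\ell_i(t)|^2=Wt^2-2\tau|\bv d|^2t+\tau^2|\bv d|^2+\sigma^2+v^3+\nu .
\]
Write $\delta=\delta_\beta(i)$. The terms with $t^2$ cancel by (\ref{W}), and we obtain
\begin{align*}
F^-_{i,\beta}&=R^2(B^2+\vartheta)(\mu-\vartheta/\ve^2)+\sigma^2+v^3+\nu-\frac{\gamma^2}\lambda(\delta^2+2\delta\ve t),\\
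F^+_{i,\beta}&=\vartheta(\tau^2-2\tau t)+\sigma^2+v^3+\nu-\lambda(\delta^2+2\delta\ve t).
\end{align*}
Apart from the terms with $\delta$, these expressions are $R^2\mu+v^3+\nu$ and $v^3+\nu$, respectively, plus a term
$\varphi(x_i)+\varphi'(x_i)\ve t$. Here $\varphi$ and $\varphi'$ are Laurent polynomials of degree at most $6$ that are $O(v^8)$.
Note that $|R^2\mu-(1-\gamma^2)|\le C\kappa^2$.

By (\ref{dual}), for a fixed $f\in\cF$ the function $f(x_i)\ve t$ equals $\ip\xi{\bv h_i(t)}$ with $|\xi|=O(v^{-1})$. By the
definition of $\Phi$, a fixed product of two elements of $\cF$ has such a representation with $|\xi|=O(v^{-3/2})$. So $\varphi$ and
$\varphi'$ contribute vectors that tend to $0$ with $v$.

By (\ref{dual}) and (\ref{small}), the term $\delta\ve t$ is represented by a vector of length at most $4\kappa^{1/2}$. If
$a(\beta)=0$, then $\delta^2$ is a constant of size at most $4\kappa^3$, which we include in $c^\pm_\beta$. If $a(\beta)\ge1$, then
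$\delta^2=\delta_\beta^2f_{a(\beta)}(x_i)^2$ is represented by a vector of length $O(v^{1/2})$.
\end{proof}

\subsection{Placing the bundles}

Number the points of the affine plane over $\mathbb Z/q$ as $I=1,\dots,q^2$, and its parallel classes as $\beta=0,\dots,q$. Let
$\beta(I,J)$ be the class of the line through $I$ and $J$. We take one bundle for each point.

The parameters are chosen in decreasing order of $I$. Put $V_{q^2+1}=1$. Bundle $I$ uses $V_+=V_{I+1}$ and a value $v=v_I$ so small
that Lemmas \ref{bundle} and \ref{squares} apply and $v_I^4<\rho^k$. Then put $V_I=V_{I+1}v_I^8$. With this choice, for $I<J$ every
value of $\ve$ in bundle $I$ is smaller than every value of $\ve$ in bundle $J$. Also $0<B\le1\le A$ for all lines.

The ambient space is the orthogonal sum of the following pieces:
\begin{itemize}
\item one coordinate for each of the $q^2+q$ lines of the plane;
\item the span of a vector $\bv a_1$ with $|\bv a_1|^2=1+V_1^2$;
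\item for each $I$, the span of orthonormal vectors $\bv e_I,\bv e_I'$, and a copy $\cH_I$ of $\cH$;
\item one further copy of $\R^{q^2}$.
\end{itemize}
In bundle $I$, the vector $\bv b_\beta$ is the coordinate vector of the line of class $\beta$ through $I$. The vectors $\bv a$ and
$\bv a_+$ of this bundle are $\bv a_I$ and $\bv a_{I+1}=\bv a_I+u_I(\bv e_I+\bv e_I')$. They have the required lengths.

Let $I<J$ and $\beta=\beta(I,J)$. Take a line $\ell$ of bundle $I$ and a line $\ell'$ of bundle $J$. Write
$m,\theta^-,F^-,\bv h$ for the functions attached to $\ell$ and $\beta$, evaluated at $t$. Write $m',\theta^+,F^+,\bv h'$ for those
attached to $\ell'$ and $\beta$, evaluated at $t'$.

The two bundles share exactly one coordinate of the first kind. The line $\ell$ is orthogonal to $\bv e_J$, $\bv e_J'$ and $\cH_J$, and
$\ip{\ell(t)}{\bv a_J}=\ip{\ell(t)}{\bv a_{I+1}}=\theta^-$. Hence
\[
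\ip{\ell(t)}{\ell'(t')}=\pm\gamma mm'+\theta^-\theta^+ .
\]
For either sign,
\begin{equation}\label{cross}
|\ell(t)-\ell'(t')|^2=F^-+F^++\Bigl(\sqrt\lambda\,m'\mp\frac\gamma{\sqrt\lambda}\,m\Bigr)^2+(\theta^--\theta^+)^2 .
\end{equation}

It remains to turn $F^-+F^+$ into $1$. We do this by translating the bundles, which does not affect the distances within them. Add the
index of the bundle to the notation of Lemma \ref{squares}. Translate bundle $I$ by $\bv p_I=\bv p_I'+\bv p_I''$, where
\[
\bv p_I'=\sum_{J<I}\xi^-_{J,\beta(I,J)}+\sum_{J>I}\xi^+_{J,\beta(I,J)}
\]
and the vectors $\bv p_I''$ lie in the last summand $\R^{q^2}$. We require
\begin{equation}\label{simplex}
|\bv p_I''-\bv p_J''|^2=1-c^-_{I,\beta}-c^+_{J,\beta}-|\bv p_I'-\bv p_J'|^2\qquad(I<J,\ \beta=\beta(I,J)).
\end{equation}
By Lemma \ref{squares}, the right side differs from $\gamma^2$ by at most $Cq^2\kappa$. All numbers sufficiently close to the squared edge
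lengths of a regular simplex are again the squared edge lengths of a simplex. So (\ref{simplex}) has a solution if $\kappa$ was chosen small
enough in terms of $q$.

The vector $\bv p_I$ is orthogonal to bundle $I$. For the two lines above we therefore have
\[
2\ip{\bv p_I-\bv p_J}{\ell(t)-\ell'(t')}=-2\ip{\xi^-_{I,\beta}}{\bv h}-2\ip{\xi^+_{J,\beta}}{\bv h'} .
\]
Together with (\ref{cross}), (\ref{simplex}) and Lemma \ref{squares}, this gives
\[
|\ell(t)+\bv p_I-\ell'(t')-\bv p_J|^2
=1+\Bigl(\sqrt\lambda\,m'\mp\frac\gamma{\sqrt\lambda}\,m\Bigr)^2+(\theta^--\theta^+)^2 .
\]
The two squared expressions are affine functions of $(t,t')$. With primes marking the values for $\ell'$, the determinant of their linear
parts is
\[
\pm\frac{\gamma\ve B'}{\sqrt\lambda}-\sqrt\lambda\,\ve'A .
\]
It is nonzero because $\ve<\ve'$ and $0<B'\le A$. So the two expressions have exactly one common zero. The translated lines are
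nonparallel, and their distance is exactly $1$.

\subsection{Counting the lines}

We have constructed $q^2k\ge k^3$ pairwise nonparallel lines at pairwise distance $1$. The spaces $\cH_I$ have bounded dimension, so the
ambient dimension is at most $Cq^2$. By (\ref{tight}), this is at most $k^2C_0^h$ for an absolute constant $C_0\ge1$. Recall that
$k=2^{h^2}$.

Given a large $n$, take the largest $h$ with $2^{2h^2}C_0^h\le n$. Then $h\le\sqrt{\log_2n}$, and the maximality of $h$ gives
\[
n<2^{2(h+1)^2}C_0^{h+1}\le k^2e^{C\sqrt{\log n}} .
\]
Hence $N(n)\ge k^3\ge n^{3/2}e^{-\frac32C\sqrt{\log n}}$. This proves the theorem. \qed

\section{Conclusions and open questions}

The count of parameters gives the correct answer in 3-space, but in high dimension it is wrong by a factor of at least
$n^{1/2-o(1)}$. The $n^{3/2-o(1)}$ lines constructed here satisfy $n^{3-o(1)}$ equations, although they have only $n^{5/2-o(1)}$ parameters.

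The order of growth of $N(n)$ remains open, as we prove no upper bound. The exponent $3/2$ is the limit of the present arrangement: the $k$
sign vectors of a bundle are orthogonal in $\R^{q+1}$, so $k\le q+1$. Systems of equiangular lines can have quadratic size \cite{dC}, and
the approximate picture of Section 1 makes sense for them too. In our proof, however, it is essential that two bundles share a single
coordinate. We do not know whether the larger approximate solutions can be made exact.

Two smaller questions also remain. The factor $e^{-C\sqrt{\log n}}$ comes from the choice of the sign vectors in Subsection 2.1, and it
may be removable. Our constants are very large, so it would be of interest to find a small dimension in which $N(n)\ge4n$.

\end{document}
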